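# Beyond Solvable Loops: Strongest Polynomial Summaries under Non-linear Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest polynomial summary of a program is the ideal of all polynomial equations relating its inputs to its outputs. This paper computes that ideal, with no bound on the degree, for a class of programs whose variables may depend non-linearly on themselves. The class contains every guard-free program, with arbitrary control flow, whose assignments have the form $x_i := p(x_1,\dots,x_i)$ with $x_i$ occurring in $p$. If constant assignments are also allowed, no algorithm exists. The class further contains generic non-linear blocks of any dimension, and linear recurrences whose coefficients are computed by such blocks. The method finds closed forms in towers of difference fields whose shift need not be invertible. It also computes the Galois group of any linear difference system over such a tower.

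## 1 Introduction

Polynomial invariants of linear updates are well understood. All of them can be computed for affine programs [9, 13] and for *solvable* loops [8, 17, 24], whose variables obey linear recurrences with constant coefficients. Complete methods also exist for some linear recurrences with variable coefficients [11, 14]. They do not apply once a variable feeds back into itself non-linearly, as in

$$(x,\ y,\ z) := (x^2-x+1,\ \ xy,\ \ xz+y). \tag{1}$$

For such loops the known techniques need a bound on the degree of the invariants [2, 5, 20]. Whether the bound can be removed has been open since 2004 [20, 21].

Kincaid, Koh and Zhu [16] make non-linear loop summarization predictable by working in a weak theory of arithmetic. Their operator applies to any transition formula and is complete for a particular class of recurrences. As they note, it misses even the invariant $w^2$ of the loop $w:=-w$. For equations, the ideal outcome of such an operator is the set of *all* polynomial relations between the state before a loop and the state after any number of iterations.

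This paper computes that set for *layered* maps. The variables of a layered map are ordered in blocks, and no block depends on a later one. The first blocks are *drivers*. A driver is a single variable with an arbitrary polynomial update, a block with a constant-coefficient linear update, or a non-linear block whose leading forms have no common non-trivial zero (a generic condition). The remaining blocks are *followers*, which are updated linearly with coefficients that depend on the drivers. The results are these:

- The strongest polynomial summary of every layered loop is computable (Theorem 4).
- It remains computable under arbitrary branching and nesting, provided that the assignments are dominant, meaning that their images are Zariski dense (Theorem 5).
- Without dominance it is uncomputable, even for triangular assignments (Theorem 6).

These summaries are exact for standard arithmetic as well as for the theories of [16]. The problem for completely arbitrary polynomial loops is not solved here.

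The main technical step extends Karr's difference fields of nested sums and products [15] by *expanding* steps, which model non-linear feedback. An expanding step makes the shift non-invertible. In return it multiplies degrees, and this bounds the poles and degrees of everything the algorithm has to find. Branching is handled by showing that a program permutes its rational invariants through a finite group.

Section 2 collects background. Section 3 gives algorithms for towers of difference fields, and Section 4 solves linear systems over them. Section 5 applies both to invariant generation. Section 6 describes the limits of the result, and Section 7 compares it with earlier work. Three lemmas are proved in the Appendix.

## 2 Background

### 2.1 Effective algebra

All fields have characteristic zero, and $C$ denotes the algebraic closure of a finitely generated field. We compute in finitely generated extensions $K$ of $C$ and in their algebraic closures $\bar K$. We use the standard algorithms for factorization, elimination, primary decomposition, subfields, Riemann–Roch spaces, and linear relations over $\mathbb Q$ or $C$. An object that is known to exist and can be recognized is found *by search*.

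We need one arithmetic fact.

**(R)** Given finitely many elements of $C^*$, or finitely many points on the Jacobian of a curve over a finitely generated field, one can compute the lattice of integer combinations that are torsion.

Over number fields this is due to Masser [18]. In general, relations can be enumerated, and independence can be certified by specializing to a number field. Some specialization is injective on the group generated, by Néron's theorem [25, §11.1].

A polynomial self-map of affine space is **regular of degree** $d\ge1$ if it has degree $d$ and its degree-$d$ forms have only the trivial common zero over the algebraic closure. Non-constant univariate polynomials and invertible affine maps are regular. So are compositions of regular maps.

### 2.2 Difference algebra

A **difference field over** $C$ is a finitely generated extension $K$ of $C$ with an endomorphism $\sigma$ whose fixed field is exactly $C$. The map $\sigma$ need not be onto. However, $K$ is finite over $\sigma K$, so $\sigma$ extends computably to an automorphism of $\bar K$. We fix such an extension.

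*Periodic elements of $\bar K$ lie in $C$.* Indeed, the minimal polynomial over $K$ of a fixed element is fixed, and the symmetric functions of a finite orbit are fixed elements. Hence $(K,\sigma^e)$ and every $\sigma$-stable finite extension of $K$ are difference fields over $C$.

*Constants can be enlarged.* For $C'\supseteq C$, the fixed field of $\operatorname{Frac}(K\otimes_C C')$ is $C'$. To see this, note that the denominators of a fixed element form a non-zero $\sigma$-stable ideal of $K\otimes_CC'$. A member of this ideal with the fewest terms can be scaled to have coefficients in $C$, so it is a unit.

For a scalar or square matrix $A$, put $A_m=\sigma^{m-1}(A)\cdots\sigma(A)A$. For $a,b\in K^*$, write $a\sim b$ if $a/b=\sigma g/g$ for some $g\in K^*$. Call $a$ **torsion** if $a^N\sim1$ for some $N\ge1$. We have $a\sim\sigma a$, and $a$ is torsion for $\sigma$ iff $a_e$ is torsion for $\sigma^e$.

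The following lemma is classical.

**Lemma 1 (Independence).** Let $\Gamma$ be a monoid of endomorphisms of a field $T$, with fixed field $E$. If $b_1,\dots,b_r\in T$ are linearly independent over $E$, then the vectors $(\gamma b_1,\dots,\gamma b_r)$, $\gamma\in\Gamma$, span $T^r$.

*Proof.* Their span is $\Gamma$-stable, so its reduced echelon basis is fixed and has entries in $E$. If the span were proper, a non-zero vector over $E$ would be orthogonal to it, and in particular to $(b_1,\dots,b_r)$. ∎

Three consequences will be used.

1. If $\Omega\supseteq T$ is a field and $\sum a_i\gamma(b_i)=0$ for all $\gamma\in\Gamma$, then $\sum a_i\otimes b_i=0$ in $\Omega\otimes_ET$.
2. A $\Gamma$-stable subfield $T'$ is linearly disjoint from $E$ over $E\cap T'$.
3. A non-zero operator $\sum_{i\le r}\alpha_i\sigma^i$ has at most $r$ solutions that are independent over the fixed field of $\sigma$.

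## 3 Towers

This section defines towers and solves three problems in them: orbits (Section 3.2), multiplicative relations (Section 3.3) and eigenvectors (Section 3.4). Each solution is an induction along the tower.

### 3.1 Steps

A **tower** is a chain $C=K_0\subseteq\dots\subseteq K_m$ of difference fields over $C$ in which each step $K\subseteq L$ has one of four types:

- **finite:** $L$ is finite over $K$, and $L=K\cdot\sigma L$;
- **sum:** $L=K(x)$ and $\sigma x=x+b$ with $b\in K$;
- **product:** $L=K(x)$ and $\sigma x=ax$ with $a\in K^*$;
- **expanding:** $L=K(x)$ with $x=(x_1,\dots,x_k)$, and $\sigma x=f(x)$ with $f$ regular of degree $d\ge2$ over $K$.

In the last three types $x$ consists of indeterminates, and we write $R=K[x]$. We also call the top field $K_m$ a tower. Towers remain towers when $\sigma$ is replaced by a power, or when $C$ is enlarged. A *prime* of $R$ is an irreducible polynomial up to scalars.

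**Lemma 2 (Primes).** Let $K$ be any field that is algebraic over its image under an endomorphism $\sigma$. Extend $\sigma$ to $R=K[x]$ by a regular map $f$ of degree $d$. Then:

- $\deg\sigma P=d\deg P$ for all non-zero $P\in R$.
- Each prime $h$ divides $\sigma h'$ for exactly one prime $h'$, denoted $\pi(h)$.
- If some polynomials have no common factor, then neither do their images under $\sigma$.

*Proof.* The leading forms of $f$ are algebraically independent, which gives the degree formula. The ring $R$ is finite over $K[f]$, so it is integral over $\sigma R\cong R$. Thus $hR\cap\sigma R$ is a prime ideal of height one, and so is principal. A common prime factor $h$ of the images would give the common factor $\pi(h)$ of the originals. ∎

The map $\pi$ is computable by search. By Lemma 2, an expanding step multiplies the degree of every rational function by $d$, so it never adds constants.

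Karr's criteria for the other steps hold without invertibility. A sum step adds no constants if $b\notin(\sigma-1)K$, and a product step adds none if $a$ is not torsion. For the proof, note that $\sigma$ multiplies the numerator and denominator of a fixed element by one scalar. Then compare the two highest coefficients (sum), or two monomials of different degrees (product).

### 3.2 Orbits and supports

**Lemma 3 (Orbits).** Let $L$ be a tower and $u,u'\in\bar L$ with $u\notin C$. One can decide whether $\sigma^nu=u'$ for some $n\in\mathbb Z$, and find the unique such $n$.

*Proof.* It suffices to compute finitely many candidates for $n$. Finite steps do not change $\bar L$, so let the last step be $L=K(x)$. Since $\sigma$ is an automorphism of $\bar K$, induction lets us assume $u,u'\notin\bar K$. Let $P,P'\in\bar K[x,t]$ be irreducible with $P(x,u)=P'(x,u')=0$.

*Expanding step.* Put $\mathrm h(u)=\deg_xP/\deg_tP>0$. Suppose $\sigma^nu=u'$ with $n\ge0$, and write $\sigma^nx=f_n(x)$. Then $f_n\times\mathrm{id}$ maps the hypersurface $P'=0$ of $\mathbb P^k\times\mathbb P^1$ finitely onto a hypersurface with the bidegree of $P$. If this map has degree $\delta$, the projection formula gives
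$$d^{nk}\deg_tP'=\delta\deg_tP,\qquad d^{n(k-1)}\deg_xP'=\delta\deg_xP .$$
So $\mathrm h(u')=d^n\mathrm h(u)$. By symmetry this also holds for $n<0$, and it determines $n$.

*Sum or product step.* Here $\sigma$ is an automorphism of $\bar K[x]$, and $\sigma^nu=u'$ makes $\sigma^nP$ proportional to $P'$. Choose $t_0\in C$ such that $P(x,t_0)$ is non-constant and has a non-zero constant term. Let $\rho$ be one of its roots. Then $\sigma^n(x-\rho)$ is proportional to $x-\rho'$ for one of the roots $\rho'$ of $P'(x,t_0)$.

Put $w=x-\rho$ in the sum case and $w=x/\rho$ in the product case, and define $w'$ likewise. The proportionality says that $\sigma^nw=w'$. Let $g=\sigma w-w$ (respectively $\sigma w/w$), and define $g'$ likewise. Then $g,g'\in\bar K$ and $\sigma^ng=g'$.

If $g\notin C$, induction gives at most one candidate. If $g\in C$, then $w'=w+ng$ (respectively $w'=g^nw$). Since $w$ is not periodic, $g$ is non-zero (respectively not a root of unity). So there is at most one candidate, and it can be computed, using (R) in the product case. ∎

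The next lemma says where the zeros and poles of an unknown solution can lie. For a finite set $S$ of primes, let $P_S$ be their product.

**Lemma 4 (Supports).** Let $L=K(x)$ be the last step of a tower, and let $\Theta$ be a finite set of primes. One can compute a finite set containing every finite set $S$ of primes with
$$\pi^{-1}(S)\setminus\Theta=S\setminus\Theta .$$

*Proof. Sum or product step.* The map $\sigma$ permutes the linear polynomials of $\bar K[x]$ up to scalars. Every orbit is infinite, except that of $x$ in the product case. Let $Z$ and $\bar\Theta$ be the sets of linear factors of $P_S$ and $P_\Theta$. Then $Z$ and $\sigma Z$ agree outside $\bar\Theta$.

If an infinite orbit meets $Z$, then its first element in $Z$ lies in $\bar\Theta$, and so does the successor of its last element in $Z$. Thus every element of $Z$, other than $x$ in the product case, lies on an orbit segment between two elements of $\bar\Theta$. Lemma 3, applied to the elements $w$ of its proof, computes all these segments.

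*Expanding step.* Let $J\ne0$ be the Jacobian determinant of $f$. For square-free $P$ and any prime $h$,
$$\operatorname{ord}_h\sigma P\le1+\operatorname{ord}_hJ. \tag{2}$$
Indeed, suppose $h^e\mid\sigma P$ with $e\ge1$. Then $h^{e-1}$ divides $\nabla(\sigma P)=(Df)^T\sigma(\nabla P)$, and hence divides $J\,\sigma(\nabla P)$. By Lemma 2, $h$ does not divide $\sigma(\nabla P)$.

By (2), $\sigma P_S$ divides $JP_SP_\Theta$. So $(d-1)\deg P_S\le D$, where $D=\deg J+\deg P_\Theta$. Let $\Theta'$ consist of $\Theta$ and the primes of $J$. We claim that
$$S\subseteq\pi(\Theta')\cup\dots\cup\pi^D(\Theta').$$
Suppose $h\in S$ lies outside this union. By (2) and induction on $i\le D$, the polynomial $\sigma^ih$ is square-free and all its primes lie in $S$. Hence $d^D\le\deg P_S\le D$, which is impossible. ∎

### 3.3 Multiplicative relations

Section 4 needs relations in finite extensions of a tower, so we work in that generality.

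**Lemma 5 (Units).** Let $F$ be a finite extension of $K(x_1,\dots,x_k)$. Let $F'$ be the algebraic closure of $K$ in $F$, and let $0\ne Q\in K[x]$. One can compute $u_1,\dots,u_s\in F^*$ such that every unit of the integral closure of $K[x,1/Q]$ in $F$ has a positive power in the group generated by $F'^*$ and the $u_j$.

**Theorem 1 (Relations).** Let $F$ be a difference field that is finite over a tower $L$, and let $a_1,\dots,a_r\in F^*$. One can compute the lattice of $m\in\mathbb Z^r$ for which $a^m=\prod a_i^{m_i}$ is torsion. One can also decide whether a given $a\in F^*$ satisfies $a\sim1$.

*Proof.* For $L=C$ the first claim is (R). A finite last step can be absorbed into $F$, so let the last step be $L=K(x)$.

The fields $F_j=L\cdot\sigma^jF$ decrease and so stabilize. An element $a$ is torsion in $F$ iff $\sigma^ja$ is torsion in $F_j$. We may therefore assume $F=L\cdot\sigma F$. Then $\sigma$ maps an $L$-basis of $F$ to an $L$-basis, so it commutes with taking characteristic polynomials over $L$.

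For $g\in F^*$, let $S(g)$ be the set of primes of $R$ that divide a denominator in the characteristic polynomial of $g$ or of $g^{-1}$. These are the primes $h$ such that $g$ is not a unit in the integral closure of $R_{(h)}$. By Lemma 2, $S(\sigma g)=\pi^{-1}S(g)$.

Put $\Theta=\bigcup S(a_i)$. If $\sigma g/g$ is a monomial in the $a_i$, then $S(\sigma g)$ and $S(g)$ agree outside $\Theta$. Lemma 4 bounds $S(g)$, and Lemma 5 then gives $u_1,\dots,u_s$ such that a power of $g$ lies in $F'^*\langle u_1,\dots,u_s\rangle$. Define
$$b(m,n)=a^m\prod_j(\sigma u_j/u_j)^{-n_j}.$$
The lattice we want is the saturation of the projection of
$$\{(m,n): b(m,n)\in F'\text{ and }b(m,n)\text{ is torsion in }F'\}.$$
Membership in $F'$ means that the logarithmic derivatives in $x_1,\dots,x_k$ vanish, which is a linear condition on $(m,n)$. Torsion in $F'$ is handled by induction, since $F'$ is finite over $K$.

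For the second claim, suppose $a$ is torsion and find $N,g$ with $a^N=\sigma g/g$ by search. If $a=\sigma h/h$, then $g/h^N\in C$. So it suffices to test the $N$-th roots $h$ of $g$ in $F$. ∎

### 3.4 Eigenvectors

An **eigenvector** of $A\in\mathrm{GL}_n(K)$ is a non-zero $v\in K^n$ with $\sigma v=cAv$ for some $c\in K^*$. Multiplying $v$ by $g$ multiplies $c$ by $\sigma g/g$.

A **spectrum** of $A$ is a finite list of pairs $(c_j,V_j)$, where $V_j$ is a finite-dimensional $C$-space of solutions of $\sigma v=c_jAv$, such that every eigenvector is a $K$-multiple of an element of some $V_j$.

**Lemma 6 (Using spectra).** Suppose that spectra are computable over the tower $K$. Let $\mathcal L=\sum\alpha_i\sigma^i$ be a non-zero operator over $K$.

- (a) One can compute a finite set $\Delta\subseteq K^*$ such that, whenever $\sum\alpha_i(\gamma\sigma)^iu=0$ with $\gamma,u\in K^*$, we have $\gamma\sim\delta$ for some $\delta\in\Delta$.
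- (b) For a finite-dimensional $C$-space $U\subseteq K$, the space $\{u\in K:\mathcal Lu\in U\}$ is finite-dimensional and computable.
- (c) Let $\Phi(v)=B\sigma(v)$ with $B\in\mathrm{GL}_n(K)$, and let $\mathcal G$ be a constructible set of $r$-dimensional subspaces, defined over $K$. One can decide whether $\mathcal G$ contains a $\Phi$-stable subspace of $K^n$, and find one.

*Proof.* (a) Let $s$ and $t$ be the least and greatest indices with $\alpha_i\ne0$, and put $\tau=\gamma\sigma$. If $s=t$ there are no solutions. Otherwise $v=(\tau^su,\dots,\tau^{t-1}u)$ satisfies $\sigma v=\gamma^{-1}Av$, where $A$ is an invertible companion matrix independent of $\gamma$. Take $\Delta=\{c_j^{-1}\}$ for a spectrum of $A$.

(b) First let $U=0$, and take $\gamma=1$ above. The solutions of $\sigma v=Av$ are the elements of the spaces $g_jV_j$ with $c_j\sigma g_j=g_j$, and Theorem 1 finds the $g_j$. This gives the kernel of $\sum\alpha_i\sigma^{i-s}$. Intersect it with $\sigma^sK$ and apply $\sigma^{-s}$. For general $U$, linear algebra gives a non-zero operator $\mathcal M$ annihilating $U$, and the required space lies in the kernel of $\mathcal M\mathcal L$.

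(c) A subspace is stable iff its Plücker vector is an eigenvector of $\Lambda^rB^{-1}$. So, up to scalars, these vectors lie in finitely many known $C$-spaces. On each of them, membership in $\mathcal G$ is a constructible condition over $C$, as one sees by expanding its equations in a $C$-basis. ∎

**Lemma 7 (Degrees in a sum step).** Let $K(x)$ be a sum step over a tower $K$ with computable spectra. One can bound the degrees of the solutions in $K[x]$ of a given non-zero operator with coefficients in $K[x]$.

**Theorem 2 (Spectra).** Spectra are computable over every tower.

*Proof.* Over $C$, take the eigenspaces. Consider a step $K\subseteq L$ and a matrix $A\in\mathrm{GL}_n(L)$.

*Finite step.* View $L^n$ as a $K$-space. Since $L=K\cdot\sigma L$, the map $A^{-1}\sigma$ has an invertible matrix over $K$. By Lemma 6(c), we can decide whether some stable $L$-line lies outside a given subspace. So we can find $L$-independent eigenvectors $v_1,\dots,v_r$ whose span contains all eigenvectors.

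Using Theorem 1, rescale them so that $c_i\sim c_j$ implies $c_i=c_j$. If $\sum g_iv_i$ is an eigenvector with multiplier $c$, then $c_i\sigma g_i=cg_i$ for all $i$. Hence the $v_i$ that occur share one multiplier, and the ratios of their coefficients lie in $C$. Grouping the $v_i$ by multiplier gives a spectrum.

*Other steps.* Scale $A$ so that its entries lie in $R$. Every eigenvector is a multiple of a vector $p\in R^n$ whose entries have no common factor. By Lemma 2, the entries of $\sigma p$ have none either. Therefore
$$\ell\cdot\sigma p=c\,Ap,\qquad c\in K^*, \tag{3}$$
where $\ell$ is the gcd of the entries of $Ap$. Multiplying $Ap$ by the adjugate of $A$ shows that $\ell\mid\det A$. So there are finitely many choices of $\ell$, and we fix one. We next bound $\deg p$.

In an expanding step, (3) gives $d\deg p\le\deg A+\deg p$, which is a bound.

In the other two cases put $\gamma=1/c$ and $B=A/\ell$, so that $(\gamma\sigma)^ip=B_ip$. The $j$-th rows of $B_0,\dots,B_n$ are linearly dependent. So we can compute $\alpha_{j0},\dots,\alpha_{jn}\in K[x]$, not all zero and independent of $c$, with
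$$\sum_i\alpha_{ji}(\gamma\sigma)^ip_j=0. \tag{4}$$
Say that an element of $K^*$ is *confined* if it is $\sim$-equivalent to a member of a computable finite set.

- In a product step, apply Lemma 6(a) to the highest coefficient in $x$ of (4). It shows that $\gamma a^{\deg p_j}$ is confined whenever $p_j\ne0$. Some $p_j$ has a non-zero constant term, and for this $j$ the lowest coefficient of (4) shows that $\gamma$ is confined. So each $a^{\deg p_j}$ is confined. Since $a$ is not torsion, Theorem 1 leaves finitely many values for $\deg p_j$.
- In a sum step, the highest coefficient of (4) shows that $\gamma$ is confined. After rescaling $p$ by an element of $K^*$, we may assume that $\gamma$ belongs to a known finite set. Lemma 7 applied to (4) then bounds $\deg p_j$.

Let $u$ be the vector of coefficients of $p$, up to the degree bound. Equation (3) now reads $P\sigma(u)=cQu$, where $P$ and $Q$ are injective matrices over $K$.

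If $P$ and $Q$ have different images, every solution lies in the proper subspace $Q^{-1}(\operatorname{im}P)$. Restricting to it gives a smaller system of the same form. Eventually the images agree, and the system becomes $\sigma u=cA'u$ with $A'$ invertible over $K$. A spectrum of $A'$ is computable by induction. Collecting these spectra over all $\ell$ gives a spectrum of $A$. ∎

## 4 Linear Systems

This section solves linear systems over a tower without adding constants. It follows the strategy of Hrushovski [12] and Feng [11], using the algorithms of Section 3.

Let $K$ be a tower and $A\in\mathrm{GL}_n(K)$. Put $K^\infty=\bigcup_j\sigma^{-j}K\subseteq\bar K$. For a matrix $Y$ of indeterminates, the rule $\sigma Y=AY$ defines an automorphism of $K^\infty[Y,1/\det Y]$.

Call a closed subset of $\mathrm{GL}_n(\bar K)$ defined over $K^\infty$ **stable** if $\sigma$ preserves its ideal, and **periodic** if a power of $\sigma$ does. A periodic set is defined over $K$: apply a high power of $\sigma$ to generators of its ideal. In particular, the components of a stable set over $K^\infty$ are periodic, and they are also its components over $K$.

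We use two published results.

**(PV)** [23, Ch. 1] A minimal non-empty stable set has the form $y_0G(\bar K)$, where $G\le\mathrm{GL}_n(C)$ is an algebraic group, the Galois group. The minimal stable sets are exactly its right translates by $\mathrm{GL}_n(C)$. The function field of each of its components has fixed field $C$ under any power of $\sigma$ that preserves the component.

**(E)** [3, Theorem 3.1 and Lemma 4.2] Every algebraic group $G\le\mathrm{GL}_n(C)$ lies in an algebraic group $\tilde H$ defined by equations of degree at most $D=(4n)^{3n^2}$, such that the common kernel of the characters of $\tilde H^\circ$ lies in $G^\circ$.

**Theorem 3 (Fundamental matrices).** Given a tower $K$ and $A\in\mathrm{GL}_n(K)$, one can compute an integer $e\ge1$, a difference field $(T,\sigma^e)$ over $C$ extending $(K,\sigma^e)$, and a matrix $Y\in\mathrm{GL}_n(T)$ with $\sigma^eY=A_eY$. One can also compute the Galois group.

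*Proof.* It suffices to compute $\dim G$. We can then search for an irreducible periodic set of that dimension. The union of its images under $\sigma$ is stable and contains a minimal stable set of the same dimension. So the set found is a component of a minimal stable set. By (PV), its function field serves as $T$, and the minimal stable set determines $G$.

*An envelope.* The map $\sigma$ acts with an invertible matrix on the polynomials in $K[Y]$ of degree at most $D$. Using Lemma 6(c), find a stable subspace $V$ of largest dimension among those with a common zero in $\mathrm{GL}_n$. Its zero set $Z(V)$ contains a minimal stable set $Z_0=y_0G(\bar K)$. By maximality, $V$ consists of all polynomials of degree at most $D$ that vanish on $Z_0$.

Hence $Z(V)=y_0H(\bar K)$, where $H\subseteq\mathrm{GL}_n(C)$ is the zero set of the equations of $G$ of degree at most $D$. Left translation by $G$ preserves these equations, so right translation by $H$ does too. Thus $H$ is a group, and it is computable from $Z(V)$.

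Since $G\subseteq H\subseteq\tilde H$, the common kernel of the characters of $H^\circ$ lies in $G^\circ$. Therefore
$$\dim G=\dim H-\operatorname{rank}\{\chi:\chi\text{ is a character of }H^\circ\text{ trivial on }G^\circ\}. \tag{5}$$
A basis of the characters of $H^\circ$ is computable [11].

*The characters.* Choose a $K$-component $Z$ of $Z(V)$, stable under some $\sigma^e$. Let $F$ be the algebraic closure of $K$ in $K(Z)$. Then $Z$ is a right $H^\circ$-torsor over $F$. So for each character $\chi$, the $\chi$-eigenspace of $K[Z]$ is a line $Fu_\chi$, and $u_\chi$ is a unit. Right translation commutes with $\sigma$, so
$$\sigma^eu_\chi=a_\chi u_\chi,\qquad a_\chi\in F^*.$$
These elements can be found by search, and $\chi\mapsto a_\chi$ is a homomorphism modulo $\sim$.

After translating $Z_0$ by an element of $H$, which only conjugates $G$, we may assume $y_0\in Z$. We claim that $\chi$ is trivial on $G^\circ$ iff $a_\chi$ is torsion in $(F,\sigma^e)$. Given the claim, Theorem 1 evaluates (5).

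Let $Z'\subseteq Z$ be the component of $Z_0$ through $y_0$. Torsion is unaffected by passing to a power of $\sigma^e$, so assume that $\sigma^e$ preserves $Z'$. Let $u\in K(Z')$ be the restriction of $u_\chi$. Then $\chi$ is trivial on $G^\circ$ iff $u$ is constant on $y_0G^\circ$, that is, iff $u$ is algebraic over $F$.

Suppose $u$ is algebraic, with minimal polynomial $t^N+\dots+c_0$ over $F$. Applying $\sigma^e$ and comparing minimal polynomials gives $\sigma^ec_0=a_\chi^Nc_0$, so $a_\chi$ is torsion. Conversely, if $a_\chi^N=\sigma^eg/g$ with $g\in F^*$, then $u^N/g$ is fixed. It lies in $C$ by (PV), so $u$ is algebraic. ∎

## 5 Invariant Generation

Section 5.1 states the problem. Section 5.2 solves it for single-path loops, and Section 5.3 extends the solution to arbitrary control flow.

### 5.1 Summaries and layered maps

Let $X$ be a finite set of variables and $X'$ a primed copy. The **summary** of a set $S$ of polynomial self-maps with rational coefficients is the ideal
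$$I(S)=\{P\in\mathbb Q[X,X']:P(X,\psi(X))=0\text{ for all }\psi\in S\}.$$

The formula $X'=\psi(X)$ entails $P=0$ exactly when $P(X,\psi(X))$ is the zero polynomial. This is true over the reals, over the integers, and modulo the theories $\mathbf{LRR}$ and $\mathbf{LIRR}$ of [16]. In each of these senses, $I(\{\varphi^t:t\ge0\})$ is the strongest equational over-approximation of the reflexive transitive closure of $\varphi$. Adding a counter variable gives the relations that involve the number of iterations.

A map $\varphi$ is **layered** for a partition $X_1,\dots,X_s$ of $X$ and an index $0\le r\le s$ if the update of $X_i$ involves only $X_1,\dots,X_i$, and the following holds. View the update of $X_i$ as a map in $X_i$ with coefficients in $\mathbb Q[X_1,\dots,X_{i-1}]$.

- Each *driver* $X_i$, $i\le r$, satisfies one of these conditions:
  - (a) it is a single variable;
  - (b) its update is affine with a constant matrix;
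  - (c) its update has degree $d\ge2$, and the resultant $\rho$ of its degree-$d$ forms satisfies $\rho\circ\varphi^j\ne0$ for all $j\ge0$.
- Each *follower* $X_i$, $i>r$, has an affine update whose matrix has entries in $\mathbb Q[X_1,\dots,X_r]$.

The inhomogeneous terms of affine updates are arbitrary polynomials in earlier blocks. Condition (c) reduces to $\rho\ne0$ when $\varphi$ is dominant. Solvable loops are the case $r=0$. Triangular loops are the case in which every block is a driver of type (a).

### 5.2 Loops

We first express the drivers in a tower. Call a tuple *generic* if its coordinates are algebraically independent over $\mathbb Q$.

**Lemma 8 (Drivers).** Let $\varphi$ be layered with no followers. One can compute a tower $(T,\sigma)$, integers $N\ge0$ and $e\ge1$, and a generic tuple $\alpha$ over $\bar T$ such that $\xi=\varphi^N(\alpha)$ has coordinates in $T$ and $\sigma\xi=\varphi^e(\xi)$.

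*Proof.* A linear change of coordinates over $\bar{\mathbb Q}$ splits each block of type (b) into blocks of type (a). We add blocks one at a time, starting from $T=C=\bar{\mathbb Q}$. At any stage we may increase $N$, or replace $(\sigma,e)$ by $(\sigma^k,ke)$.

Start the earlier blocks at $\alpha$. Let $g_0$ be the map by which the first $N$ iterations act on the new block, and let $g$ be the map for the next $e$ iterations. The coefficients of $g$ are polynomials in $\xi$. So the $e$ iterations after time $N+me$ act by $\sigma^m(g)$.

Suppose that the block is a single variable and $g$ is constant. Take a new transcendental constant as its initial value. Its values at times $N+e$ and $N+2e$ are $g$ and $\sigma g$, so it suffices to replace $N$ by $N+e$.

Otherwise $g_0$ and $g$ are regular. For type (c) this is the hypothesis. For type (a), if the update were constant at one time then, as $\alpha$ is generic, it would be constant at all later times, and $g$ would be constant.

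It now suffices to extend the tower by a tuple $\eta$, algebraically independent over $T$, with $\sigma\eta=g(\eta)$. Any preimage of $\eta$ under $g_0$ then extends $\alpha$ to a generic tuple. If $\deg g\ge2$, use an expanding step.

There remains the case $g(x)=ax+b$ with $a\ne0$. We first adjoin $z\ne0$ with $\sigma z=az$, using Theorem 1 to test whether $a$ is torsion.

- If $a$ is not torsion, use a product step.
- If $a^k=\sigma h/h$, choose $z\in\bar T$ with $z^k=h$. Then $\sigma z/(az)$ is a $k$-th root of unity, so $\sigma^kz=a_kz$. Replace $(\sigma,e)$ by $(\sigma^k,ke)$ and recompute $g$. Now $T(z)$ is a finite step with $\sigma z=az$.

Put $\eta=zw$. The equation becomes $\sigma w=w+b/(az)$, and Lemma 6(b) decides whether it has a solution $w_0\in T(z)$. If so, take $w=w_0+\mu$ for a new transcendental constant $\mu$. If not, adjoin $w$ by a sum step. In both cases $\eta$ is transcendental over $T$. ∎

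**Theorem 4 (Loops).** Given a layered map $\varphi$, one can compute generators of $I(\{\varphi^t:t\ge0\})$.

*Proof.* Apply Lemma 8 to the drivers, and give the followers fresh indeterminates as initial values. Write $\alpha$ for the full generic initial tuple.

Assign a positive weight to each follower block, large enough that its inhomogeneous terms have at most that weight in the follower variables. Form the column of all monomials in the followers whose weight is at most the largest of these weights, including $1$. This column is updated by a matrix whose entries are polynomials in the drivers. If $y_0$ is its value at time $N$, then its value at time $N+me$ is $A_my_0$, for a computable square matrix $A$ over $T$.

The matrix $A$ may be singular. Choose $j$ with $\operatorname{rank}A_{j+1}=\operatorname{rank}A_j$, and write $A_j=UD$, where the columns of $U$ are a basis of the column space of $A_j$. We have $A_{j+1}=\sigma^j(A)A_j=\sigma(A_j)A$. So $\sigma^j(A)U$ and $\sigma(U)$ are bases of the same space, and $\sigma^j(A)U=\sigma(U)B$ with $B$ invertible. By induction,
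$$A_{j+m}=\sigma^m(U)B_mD .$$

Theorem 3, applied to $B$, gives a difference field $(T',\tau)$ with $\tau$ extending some $\sigma^{e'}$, and a matrix $Y$ with $B_{e'm}=\tau^m(Y)Y^{-1}$. Put $N'=N+je$. At time $N'+mee'$, the drivers and the column have the values
$$\tau^m(\sigma^j\xi)\qquad\text{and}\qquad\tau^m(UY)\,Y^{-1}Dy_0 .$$

Let $\Omega$ be a field containing $T'$ and $\alpha$. Define ring homomorphisms $\mathrm{ev}_m:\Omega\otimes_CT'\to\Omega$ by $a\otimes b\mapsto a\,\tau^m(b)$. The formulas above provide a *closed form*: a tuple $\theta$ over $\Omega\otimes_CT'$ with
$$\varphi^{N'+mee'}(\alpha)=\mathrm{ev}_m(\theta)\qquad\text{for all }m\ge0.$$

Since $\alpha$ is generic, $P$ lies in the summary iff $P(\alpha,\varphi^t\alpha)=0$ for all $t$. By Lemma 1, this is equivalent to the finitely many conditions
$$P(X,\varphi^t(X))=0\quad(0\le t<N'),\qquad P(\alpha\otimes1,\ \varphi^i(\theta))=0\quad(0\le i<ee').$$
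Each condition defines the kernel of an explicit homomorphism into a domain, which is computable by elimination. The summary is the intersection of these kernels. ∎

*Example.* For the loop (1), the variable $x$ gives an expanding step. Since $x=\sigma(x-1)/(x-1)$, we get $y=\mu_1(x-1)$ for a new constant $\mu_1$. Writing $z=(x-1)w$ leads to $\sigma w=w+\mu_1/x$, which has the solution $-\mu_1/(x-1)$. So $z=\mu_2(x-1)-\mu_1$. The summary is the prime ideal defined, away from $x=1$, by
$$(x-1)y'=(x'-1)y,\qquad(x-1)^2z'=(x-1)(x'-1)z+(x'-x)y .$$

### 5.3 Programs

A guard-free program is a finite graph whose edges are labelled by maps $\varphi_1,\dots,\varphi_m$. The paths from its entry to any given location form a regular language.

Assume that the $\varphi_i$ are dominant, and layered for the same partition and the same $r$. Every composition of them is then layered: affine updates compose to affine updates of the same kind, and dominance keeps determinants and resultants non-zero.

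Put $K=\mathbb Q(X)$. A path acts on $K$ by substitution, which gives a monoid of field endomorphisms. For $w$ in this monoid, define $\mathrm{ev}_w:K\otimes_{\mathbb Q}K\to K$ by $a\otimes b\mapsto a\,w(b)$. For a subset $S$, put
$$J(S)=\bigcap_{w\in S}\ker\mathrm{ev}_w .$$
The ring $K\otimes K$ is a localization of $\mathbb Q[X,X']$, and $I(S)$ and $J(S)$ are computable from one another.

Give the monoid the topology whose closed sets are the zero sets of ideals of $K\otimes K$. This topology is Noetherian and of finite dimension. A set $S$ is irreducible iff $J(S)$ is prime.

**Lemma 9 (Products).** The ideal $J(SS')$ depends only on $J(S)$ and $J(S')$, and is computable from them. Consequently, left and right multiplications are continuous, and a product of irreducible sets is irreducible.

*Proof.* Let $\mathcal A=(K\otimes K)/J(S)$ and $\mathcal A'=(K\otimes K)/J(S')$. Form $\mathcal A\otimes_K\mathcal A'$ using the right factor of $\mathcal A$ and the left factor of $\mathcal A'$. Each pair $(s,s')\in S\times S'$ defines a homomorphism
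$$p\otimes q\mapsto\mathrm{ev}_s(p)\,s(\mathrm{ev}_{s'}q).$$

These homomorphisms have no common kernel. To see this, write an element of the common kernel as $\sum_{j\le k}p_j\otimes q_j$ with the $q_j$ independent over $K$. The vectors $(\mathrm{ev}_{s'}q_j)_j$, $s'\in S'$, span $K^k$, and so do their images under any $s$. Hence $\mathrm{ev}_sp_j=0$ for all $s$ and $j$, so $p_j=0$.

Thus $J(SS')$ is the kernel of $a\otimes b\mapsto(a\otimes1)\otimes(1\otimes b)$, which is computable by localization and elimination. The two consequences are formal. ∎

Write $\langle w\rangle=\{w^t:t\ge0\}$, and let $K^w$ be the fixed field of $w$. By Lemma 1, $J(\langle w\rangle)$ is the kernel of $K\otimes K\to K\otimes_{K^w}K$. This has two consequences.

- The sets $\langle w\rangle w$ and $\langle w\rangle$ have the same closure, because $1\otimes w$ is injective on $K\otimes_{K^w}K$.
- Some $\langle w^e\rangle$ is irreducible. The periodic elements of $w$ form a finitely generated field, so this field equals $K^{w^e}$ for some $e$. It is algebraically closed in $K$, so the tensor product over it is a domain.

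To treat iteration, fix a subset $\mathcal R$ of the monoid, and let $\mathcal R^*$ be the submonoid it generates. A **pattern** is a finite product of factors, each of which is $\mathcal R\cup\{1\}$ or $\langle w\rangle$ for some $w\in\mathcal R^*$. We will show that some pattern is dense in $\mathcal R^*$. The proof needs the following lemma, which again uses the layering.

**Lemma 10 (Finiteness).** Let $\Gamma_0\subseteq\mathcal R^*$ be a submonoid with fixed field $E$. Suppose that every $u\in\mathcal R^*$ has an exponent $e\ge1$ with $u^e\in\Gamma_0$ and $u^{e-1}\Gamma_0u\subseteq\Gamma_0$. Then $\mathcal R^*$ preserves $E$ and acts on it through a group $\Gamma$. If $\Gamma$ is finitely generated, it is finite.

**Lemma 11 (Dense pattern).** Some pattern is dense in $\mathcal R^*$.

*Proof.* Call a set *small* if it lies in a pattern. Patterns contain $1$, so finite unions and products of small sets are small. Call a set *good* if it is small and irreducible and has $1$ in its closure.

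By Lemma 9, a product of good sets is good, and its closure contains both factors. Choose a good set $S_0$ with maximal closure. That closure then contains every good set, so $\Gamma_0=\overline{S_0}\cap\mathcal R^*$ is a monoid. Let $E$ be its fixed field.

Given $u\in\mathcal R^*$, choose $e$ with $\langle u^e\rangle$ irreducible. This set is good, so $u^e\in\Gamma_0$. Now let $S$ be small and irreducible, with $u\in\overline S$. The closure of $\langle u^e\rangle u^{e-1}S$ contains $\langle u^e\rangle u^e$, and hence contains $1$. So this set is good, and
$$u^{e-1}S\subseteq\Gamma_0. \tag{6}$$

Taking $S=S_0u$ in (6) and using continuity gives $u^{e-1}\Gamma_0u\subseteq\Gamma_0$. By Lemma 10, $\mathcal R^*$ acts on $E$ through a group $\Gamma$.

Next take $S$ to be one of the finitely many irreducible components of $\mathcal R$, with $u\in S$. By (6), all elements of $S$ act on $E$ as $u$ does. So $\Gamma$ is finitely generated, and hence finite. Choose representatives $u_1,\dots,u_k\in\mathcal R^*$ for its elements.

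By Lemma 1, $\sum a_i\otimes b_i$ lies in $J(\Gamma_0u)$ iff $\sum a_i\otimes u(b_i)=0$ in $K\otimes_EK$. Since $uE=E$, the map $u$ preserves linear independence over $E$. Therefore $J(\Gamma_0u)$ is generated by the elements $u(c)\otimes1-1\otimes c$, $c\in E$, and it depends only on $u|_E$.

Every $u\in\mathcal R^*$ lies in $\Gamma_0u$, and hence in the closure of some $S_0u_j$. So the small set $\bigcup_jS_0u_j$ is dense. ∎

**Theorem 5 (Programs).** Let the edges of a guard-free program be labelled by dominant maps that are layered for the same partition and the same $r$. For each location, one can compute the summary of the set of paths from the entry to that location.

*Proof.* Proceed by induction on a regular expression for the paths. The summary of one edge is generated by $X'-\varphi_i(X)$. A union corresponds to an intersection of ideals, and Lemma 9 handles concatenation.

For $\mathcal R^*$, enumerate the patterns $S$. Compute $J(S)$ and $J(S\mathcal R)$ using Theorem 4 and Lemma 9, and stop when $J(S\mathcal R)\supseteq J(S)$. When this test succeeds, $\overline S$ contains $1$ and is closed under right multiplication by $\mathcal R$. Hence $J(S)=J(\mathcal R^*)$. A dense pattern passes the test, so the enumeration stops by Lemma 11. ∎

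In particular, Theorem 5 covers every guard-free program whose assignments have the form $x_i:=p(x_1,\dots,x_i)$ with $x_i$ occurring in $p$.

## 6 Limits

Dominance cannot be dropped from Theorem 5. The following is the reduction of Hrushovski, Ouaknine, Pouly and Worrell [13], arranged in triangular form.

**Theorem 6 (Resets).** Summaries are uncomputable for guard-free programs whose assignments are $x_i:=x_i\pm1$, $x_i:=0$, $z:=zx_i$ and $z:=1$.

*Proof.* It is undecidable whether a vector addition system with resets has finitely many reachable configurations [10]. Simulate such a system by a program that first initializes the counters $x_i$ and sets $z:=1$, and that executes $z:=zx_i$ before each decrement of $x_i$. A path ends with $z\ne0$ iff it never decrements a zero counter.

The summaries determine the Zariski closure of the reachable states. The part of this closure with $z\ne0$ has a finite projection to the counters iff the system has finitely many reachable configurations. ∎

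The degree of a summary is not bounded by the degree and dimension of the loop. For $(x,y,z):=(x+1,\ xy,\ (x+N)z)$, the summary is generated by $z'y\,q(x)-zy'\,q(x')$, where $q(x)=x(x+1)\cdots(x+N-1)$.

Several questions remain open. The algorithm does not cover non-linear blocks that fail condition (c), or general blocks driven by followers. Inputs are symbolic: substituting fixed initial values gives valid invariants, but not always the strongest ones for those values. No complexity bound or implementation is claimed.

## 7 Related Work

**Complete invariant generation.** Derksen, Jeandel and Koiran [9] compute Zariski closures of matrix groups, and Hrushovski et al. [13] treat all affine programs. Section 5.3 borrows their idea of growing an irreducible set until it stabilizes, and replaces the structure theory of matrix groups by Lemma 10. Complete methods for solvable loops and their extensions appear in [8, 14, 17, 24]. All of these rely on linear recurrences. Some of them allow fixed initial values or non-dominant branches, which the present results do not.

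**Non-linear feedback.** Müller-Olm and Seidl [20] and Bayarmagnai et al. [5] find the invariants of a given degree. Amrollahi et al. [2] search, up to a given degree, for polynomials in the variables that obey linear recurrences. Müllner et al. [21] show that, with fixed initial values, strongest invariants of single-path polynomial loops are at least as hard as the Skolem problem. Decidability of that problem was recently announced [4], and Theorem 4 does not depend on it. Moosbrugger [19] shows that inequalities along a polynomial loop are undecidable.

**Symbolic summation.** Sum and product steps are due to Karr [15]. For towers of these two steps, Theorem 2 is essentially due to Abramov, Bronstein, Petkovšek and Schneider [1], who build on Petkovšek [22] and Singer [26]. The corresponding parts of its proof, including Lemma 7, adapt their ideas to a non-invertible shift. Bounding degrees through their growth under substitution is familiar from Mahler equations [6]. The new ingredient is the treatment of arbitrary expanding steps, interleaved with the others.

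**Galois groups.** Hrushovski [12] computes differential Galois groups from an envelope of bounded degree and a torus computation that goes back to Compoint and Singer [7]. Feng [11] does the same for difference equations over $C(x)$ with the ordinary shift. Theorem 3 extends Feng's result to every tower.

## References

1. S. Abramov, M. Bronstein, M. Petkovšek, C. Schneider. On rational and hypergeometric solutions of linear ordinary difference equations in ΠΣ\*-field extensions. *J. Symbolic Comput.* 107, 2021.
2. D. Amrollahi, E. Bartocci, G. Kenison, L. Kovács, M. Moosbrugger, M. Stankovič. (Un)Solvable loop analysis. *Formal Methods Syst. Des.* 65, 2025.
3. E. Amzallag, A. Minchenko, G. Pogudin. Degree bound for toric envelope of a linear algebraic group. *Math. Comp.* 91, 2022.
4. F. Baccetti. The Skolem problem in arbitrary order and positivity for simple recurrences. arXiv:2612.33319, 2026.
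5. E. Bayarmagnai, F. Mohammadi, R. Prébet. Algebraic tools for computing polynomial loop invariants. arXiv:2412.14043, 2024.
6. F. Chyzak, T. Dreyfus, P. Dumas, M. Mezzarobba. Computing solutions of linear Mahler equations. *Math. Comp.* 87, 2018.
7. E. Compoint, M. Singer. Computing Galois groups of completely reducible differential equations. *J. Symbolic Comput.* 28, 1999.
8. J. Cyphert, Z. Kincaid. Solvable polynomial ideals: the ideal reflection for program analysis. POPL 2024.
9. H. Derksen, E. Jeandel, P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39, 2005.
10. C. Dufourd, A. Finkel, P. Schnoebelen. Reset nets between decidability and undecidability. ICALP 1998.
11. R. Feng. On the computation of the Galois group of linear difference equations. *Math. Comp.* 87, 2018.
12. E. Hrushovski. Computing the Galois group of a linear differential equation. *Banach Center Publ.* 58, 2002.
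13. E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. On strongest algebraic program invariants. *J. ACM* 70, 2023.
14. A. Humenberger, M. Jaroschek, L. Kovács. Invariant generation for multi-path loops with polynomial assignments. VMCAI 2018.
15. M. Karr. Summation in finite terms. *J. ACM* 28, 1981.
16. Z. Kincaid, N. Koh, S. Zhu. When less is more: consequence-finding in a weak theory of arithmetic. POPL 2023.
17. L. Kovács. Reasoning algebraically about P-solvable loops. TACAS 2008.
18. D. Masser. Linear relations on algebraic groups. In *New Advances in Transcendence Theory*, Cambridge, 1988.
19. M. Moosbrugger. Positivity is undecidable for polynomial maps. arXiv:2612.22225, 2026.
20. M. Müller-Olm, H. Seidl. Computing polynomial program invariants. *Inf. Process. Lett.* 91, 2004.
21. J. Müllner, M. Moosbrugger, L. Kovács. Strong invariants are hard. POPL 2024.
22. M. Petkovšek. Hypergeometric solutions of linear recurrences with polynomial coefficients. *J. Symbolic Comput.* 14, 1992.
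23. M. van der Put, M. Singer. *Galois Theory of Difference Equations.* LNM 1666, Springer, 1997.
24. E. Rodríguez-Carbonell, D. Kapur. Automatic generation of polynomial loop invariants: algebraic foundations. ISSAC 2004.
25. J.-P. Serre. *Lectures on the Mordell–Weil Theorem.* Vieweg, 1989.
26. M. Singer. Liouvillian solutions of linear differential equations with Liouvillian coefficients. *J. Symbolic Comput.* 11, 1991.

## Appendix

**Proof of Lemma 5.** If $k=1$, then $F$ is the function field of a curve over $F'$. The divisor of a unit is supported on the places above infinity and above the zeros of $Q$. By (R), we can compute a subgroup of finite index in the group of principal divisors with this support. Take the $u_j$ to be functions whose divisors generate it.

If $k>1$, apply the first case over $K(x_2,\dots,x_k)$. Then enlarge $Q$ so that the resulting $u_j$ are units. A power of any unit has the form $g_1\prod u_j^{n_j}$, where $g_1$ lies in the algebraic closure $F_1$ of $K(x_2,\dots,x_k)$ in $F$.

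Since $g_1$ is itself a unit, the minimal polynomials of $g_1^{\pm1}$ have coefficients in
$$K[x,1/Q]\cap K(x_2,\dots,x_k)=K[x_2,\dots,x_k,1/Q_1],$$
where $Q_1$ is the product of the prime factors of $Q$ that do not involve $x_1$. Apply induction to $F_1$ and $Q_1$. ∎

**Proof of Lemma 7.** Let the operator be $\mathcal L=\sum\beta_i\sigma^i$. Put $\delta=\max\deg\beta_i$, and write $\sigma x=x+b$ and $\sigma^ix=x+b^{(i)}$. For a constant $m$, define an operator on $K((1/x))$ by
$$\mathcal L^{(m)}=x^{-\delta}\sum_i\beta_i\,(1+b^{(i)}/x)^m\,\sigma^i .$$
A solution of $\mathcal L$ of degree $m$ has the form $x^my$, where $y=\sum_{j\ge0}y_jx^{-j}$, $y_0\ne0$ and $\mathcal L^{(m)}y=0$. The coefficient of $x^{-j}$ in the last equation is
$$\bar{\mathcal L}y_j+\sum_{l<j}\mathcal L_{jl}(m)\,y_l=0. \tag{$E_j$}$$
Here $\bar{\mathcal L}$ is a non-zero operator over $K$, and each $\mathcal L_{jl}(m)$ is a polynomial in $m$ whose coefficients are operators over $K$.

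By Lemma 6(b) and induction on $j$, we can compute finite-dimensional $C$-spaces $U_j$, independent of $m\in C$, such that $E_0,\dots,E_j$ force $y_j\in U_j$. Let $S_j$ be the set of $m\in C$ for which $E_0,\dots,E_j$ have a solution with $y_0\ne0$. By linear algebra over $C[m]$, this set is computable, and it is finite or cofinite. Each $S_j$ contains the degrees of all non-zero polynomial solutions. So it suffices to show that some $S_j$ is finite.

Suppose that all $S_j$ are cofinite, and let $\mu$ be a new transcendental constant. For $m=\mu$, every finite initial part of the system has a solution with $y_l\in U_l\otimes C(\mu)$ and $y_0\ne0$. These solution spaces are finite-dimensional, so the whole system has a solution $y(\mu)\in K(\mu)[[1/x]]$ with $y_0\ne0$. The series $x^iy(\mu+i)$, $i\in\mathbb Z$, all solve $\mathcal L^{(\mu)}$. They have distinct degrees, so they are independent over $C(\mu)$.

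This contradicts the third consequence of Lemma 1, once we know that the fixed field of $K(\mu)((1/x))$ is $C(\mu)$. Suppose a fixed series lies outside $C(\mu)$. Its leading coefficient is fixed, so after subtracting a constant it has the form $z_0x^k+z_1x^{k-1}+\cdots$ with $k\ne0$ and $z_0\in C(\mu)^*$. The next coefficient gives $\sigma z_1+kbz_0=z_1$. Then $x+z_1/(kz_0)$ is fixed in $K(x)(\mu)$, which is impossible. ∎

**Proof of Lemma 10.** For $f\in E$ and $\gamma\in\Gamma_0$, we have $u^{e-1}\gamma uf=f=u^ef$. Since $u$ is injective, $\gamma uf=uf$. So $uE\subseteq E$, and $u$ has finite order on $E$. Thus $\Gamma$ is a torsion group.

Suppose that $\Gamma$ is finitely generated. Put $K_i=\mathbb Q(X_1,\dots,X_i)$ and $E_i=E\cap K_i$. We show by induction on $i$ that $\Gamma$ acts on $E_i$ through a finite group.

Every $u\in\mathcal R^*$ acts on the block $X_i$ by a regular map over $K_{i-1}$. If some $u$ has degree at least two there, it multiplies degrees in $X_i$ by Lemma 2. Elements of $E$ are periodic under $u$, so in that case $E_i=E_{i-1}$. We may therefore assume that every $u$ is affine on $X_i$, and so preserves degrees in $X_i$.

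The field $E_i$ is finitely generated, so it suffices to show that each $f\in E_i$ has a finite orbit. Let $M$ be the space of polynomials in $K_{i-1}[X_i]$ whose degree is at most that of $f$. Call a non-zero $P\in M$ *rigid* if $\gamma P\in K_{i-1}P$ for all $\gamma\in\Gamma_0$. For rigid $P$, put
$$W_P=E\cap P^{-1}M .$$
By the second consequence of Lemma 1, this is a finite-dimensional space over $E_{i-1}$. The reduced denominator $P_0$ of $f$ is rigid, and $W=W_{P_0}$ contains $1$ and $f$.

*There are finitely many $W_P$ up to multiplication by $E^*$.* Suppose $P_1=\sum_{j\ge2}c_jP_j$, where all the $P_j$ are rigid, $P_2,P_3,\dots$ are independent, and $c_j\in K_{i-1}^*$. Each $\gamma\in\Gamma_0$ multiplies $P_1$ and $c_2P_2$ by the same scalar. So $c_2P_2/P_1\in E$, and $W_{P_1}$ is an $E^*$-multiple of $W_{P_2}$. Hence the number of classes is at most $\dim M$.

*The group $\Gamma$ permutes these classes.* Let $P$ be rigid and $\gamma\in\Gamma_0$. Both $u^{e-1}\gamma uP$ and $u^eP$ lie in $K_{i-1}P$. As $u$ preserves degrees, $\gamma uP/uP\in K_{i-1}$, so $uP$ is rigid. Moreover $uW_P\subseteq W_{uP}$. Equality holds by dimension, since $W_{u^eP}=W_P$.

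Let $\Gamma'$ be the subgroup that fixes $E_{i-1}$ pointwise and fixes the class of $W$. It has finite index, so it is finitely generated. For $g\in\Gamma'$, write $gW=\varepsilon W$ with $\varepsilon\in E^*$.

An element of $E$ that multiplies $W$ into itself is algebraic over $E_{i-1}$. It therefore lies in $K_{i-1}$, and so in $E_{i-1}$. Thus $\varepsilon$ is unique up to $E_{i-1}^*$, and $g\mapsto\varepsilon^{-1}g$ is a homomorphism $\Gamma'\to\mathrm{PGL}(W)$.

Its image is a finitely generated linear torsion group, which is finite by Schur's theorem. Its kernel fixes all ratios of elements of $W$, and in particular fixes $f$. So the orbit of $f$ is finite. ∎
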